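\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\setlist[enumerate,1]{label=(\roman*)}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{fact}[definition]{Fact}
\newtheorem{example}[definition]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\A}{\mathfrak{A}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\Cc}{\mathfrak{C}}
\newcommand{\E}{\mathfrak{E}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\eso}{\mathsf{ESO}}
\newcommand{\fot}{\mathsf{FOT}}
\newcommand{\cneg}{\mathord{\dot{\sim}}}
\newcommand{\res}{{\upharpoonright}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\rel}{rel}
\DeclareMathOperator{\tp}{tp}
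\DeclareMathOperator{\Fv}{Fv}
\DeclareMathOperator{\acl}{acl}
\newcommand{\acleq}{\acl^{\mathrm{eq}}}
\newcommand{\ind}{\mathrel{\raise0.2ex\hbox{\ooalign{\hidewidth$\vert$\hidewidth\cr\raise-0.9ex\hbox{$\smile$}}}}}

\title{On Categoricity Transfer in Existential Second-Order Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{categoricity, existential second-order logic, team semantics}
\subjclass[2020]{03C35, 03C45, 03C48, 03C85}

\begin{document}

\begin{abstract}
We give short proofs of the two categoricity transfer theorems of Hyttinen, Puljujärvi and Quadrellaro for complete existential second-order theories. The downwards theorem follows, without stability theory, from a stronger statement: in a finite signature, such a theory has at most as many countable models as its first-order reduct has models of size $\aleph_1$. The upwards theorem reduces to counting disjoint sets. We also give direct proofs of the same authors' accessibility theorem for abstract elementary team categories and, with two definitions amended, of their Lindström theorem for $\fot$.
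\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A basic question about a theory is whether the size of a model determines its isomorphism type. For a complete theory $T$ of existential second-order logic ($\eso$), this can happen even when it fails for the first-order reduct $T^*$. The reason is that a model of $T$ must carry every kind of additional structure that one sentence can describe and that $T^*$ does not forbid.

Hyttinen, Puljujärvi and Quadrellaro \cite[Section~7]{HPQ} proved two theorems of this kind as part of their model theory for team semantics. The \emph{downwards} theorem says that if the signature is finite and $T^*$ is uncountably categorical, then $T$ is categorical in every infinite cardinal. The \emph{upwards} theorem says that if $T^*$ is $\omega$-stable, $\aleph_0$-categorical and 1-based, then $T$ is categorical in every uncountable cardinal. We know of no other proofs of these theorems in the literature. The closest earlier work concerns the resplendent models of Barwise and Schlipf \cite{BS}, whose homogeneity, saturation and number were studied by Knight \cite{Knight}, Buechler \cite{Buechler} and Baldwin \cite{Baldwin}.

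Our main purpose is to simplify both proofs. In \cite{HPQ} the downwards theorem rests on strongly minimal sets and the Baldwin--Lachlan classification of countable models. We use neither. A single $\eso$-sentence gives every model of $T$ a non-surjective self-map that agrees with an automorphism on each finite set. Iterating this map stretches a countable model to size $\aleph_1$ while preserving its Scott sentence, so non-isomorphic countable models stay non-isomorphic. The iteration is not new: it is one direction of a theorem of Gao \cite{Gao}, which builds on Kueker \cite{Kueker}, and it follows the pattern of Vaught's two-cardinal argument. We include its proof.

For the upwards theorem we keep one idea from \cite{HPQ}, namely that an $\eso$-sentence can supply a large pairwise independent family of realizations of a type. That proof then extracts an indiscernible sequence by Fodor's lemma and a count of strong types, shows that the sequence is independent, and applies local character. We omit these steps. The algebraic closures of the members of the family are disjoint over the base, so one of them avoids any given small set, and by 1-basedness that member is the realization we need.

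The article is arranged as follows. Section~\ref{sec:prelim} contains the one lemma on complete theories that we use, and Section~\ref{sec:cat} proves the two transfer results under their original hypotheses (Theorems~\ref{thm:down} and~\ref{thm:up}). The last two sections can be read separately and treat the other results announced in the abstract of \cite{HPQ}. Section~\ref{sec:aetc} proves that abstract elementary team categories are accessible; here the gain over the original is modest. Section~\ref{sec:lind} proves the Lindström theorem for $\fot$ without team maps. There we amend two definitions to match their use in \cite{HPQ}, and explain why. No result of \cite{HPQ} is used in any of our proofs.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notational Conventions}

Structures are written $\A,\B,\dots$ and are identified with their domains. The number of isomorphism types of models of $T$ of size $\kappa$ is $I(T,\kappa)$. A theory is \emph{uncountably categorical} if this number is $1$ for all uncountable $\kappa$. The standard first-order results that we quote are in \cite{CK,TZ}.

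\subsection{Complete Theories in $\eso$}

An $\eso$-sentence has the form $\exists X_0\dots\exists X_{n-1}\phi$, where $\phi$ is first-order and the $X_i$ are relation or function variables. An $\eso$-theory $T$ in a signature $\tau$ is \emph{complete} if any two of its models satisfy the same $\eso$-sentences. Its \emph{first-order reduct} $T^*$, the set of its first-order consequences, is then a complete first-order theory. We consider only complete theories with infinite models. By naming witnesses for the second-order quantifiers and applying the Löwenheim--Skolem theorem, we see that such a theory has models in all cardinals $\geq|\tau|+\aleph_0$.

Recall Robinson's joint consistency theorem: two consistent first-order theories have a common model if they contain the same complete theory in the intersection of their signatures. The following consequence is familiar from the theory of resplendence. In \cite{HPQ} the corresponding fact is derived from the Keisler--Shelah theorem by way of team embeddings.

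\begin{lemma}\label{lem:consistent}
Let $T$ be a complete $\eso$-theory. An $\eso$-sentence $\phi$ that holds in some model of $T^*$ holds in every model of $T$.
\end{lemma}
\begin{proof}
Expand a model of $T$ by witnesses for all sentences of $T$, and a model of $T^*\cup\{\phi\}$ by witnesses for $\phi$, using disjoint sets of new symbols. The first-order theories of both expansions contain $T^*$, so they have a common model. Its $\tau$-reduct satisfies $T\cup\{\phi\}$. Since $T$ is complete, all its models satisfy $\phi$.
\end{proof}

\section{Categoricity Transfer}\label{sec:cat}

Each of the two theorems comes from applying Lemma~\ref{lem:consistent} to a sentence that is easy to verify in a countable model.

\subsection{Downwards Categoricity Transfer}

We need two classical tools. Write $\A\preceq_{\omega_1\omega}\B$ if $\A$ is a substructure of $\B$ and each finite tuple of $\A$ satisfies the same $L_{\omega_1\omega}$-formulas in both.

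\begin{fact}[Ehrenfeucht--Mostowski; see {\cite[Section~3.3]{CK}}]\label{fact:EM}
A countable first-order theory with infinite models has a model $\E$, in a larger countable signature, that is generated by an indiscernible sequence $(a_q)_{q\in\Q}$ of distinct elements. Every order embedding $h\colon\Q\to\Q$ induces an embedding of $\E$ into itself,
\[
\hat h\colon t(a_{q_0},\dots,a_{q_{n-1}})\mapsto t(a_{h(q_0)},\dots,a_{h(q_{n-1})}),
\]
which is an automorphism when $h$ is surjective.
\end{fact}

\begin{fact}[see \cite{Keisler}]\label{fact:Scott}
Let the signature be countable.
\begin{enumerate}
\item Every countable structure $\A$ satisfies an $L_{\omega_1\omega}$-sentence $\sigma_\A$, its \emph{Scott sentence}, all of whose countable models are isomorphic to $\A$.
\item The union of a $\preceq_{\omega_1\omega}$-chain is a $\preceq_{\omega_1\omega}$-extension of each of its members.
\end{enumerate}
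\end{fact}

Call a map $j\colon\A\to\A$ a \emph{compression} if it is not surjective and, on each finite subset of $\A$, it agrees with some automorphism of $\A$.

\begin{lemma}\label{lem:compression}
Every model of a complete $\eso$-theory $T$ in a finite signature has a compression.
\end{lemma}
\begin{proof}
Let $\Phi$ be the following statement.
\begin{quote}
There are a linear order $\leq$, a non-surjective unary function $j$ and a binary function $F$ such that, for every $y$, the map $F(y,\cdot)$ is an automorphism and $F(y,x)=j(x)$ for all $x\leq y$.
\end{quote}
The signature is finite, so $\Phi$ is an $\eso$-sentence. Finite sets are bounded in a linear order, so a witness $j$ for $\Phi$ is a compression. Conversely, a countable structure with a compression satisfies $\Phi$, as we see by ordering it in type $\omega$. By Lemma~\ref{lem:consistent}, it therefore suffices to find one countable model of $T^*$ with a compression.

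Take $\E\models T^*$ as in Fact~\ref{fact:EM}, and let $h$ be an order isomorphism from $\Q$ onto the positive rationals. On each finite set, $h$ agrees with an automorphism of $(\Q,<)$. Hence, on each finite set, $\hat h$ agrees with an automorphism of $\E$. If $a_0$ were in the range of $\hat h$, then $a_0=t(a_{q_0},\dots,a_{q_{n-1}})$ with all $q_i>0$. By indiscernibility the same term would equal $a_{-1}$, which is impossible. Thus $\hat h$ is a compression of $\E$, and so of its reduct to the signature of $T$.
\end{proof}

\begin{lemma}[Gao \cite{Gao}]\label{lem:chain}
If a countable structure $\A$ in a countable signature has a compression, then $\sigma_\A$ has a model of size $\aleph_1$.
\end{lemma}
\begin{proof}
A compression $j$ preserves all $L_{\omega_1\omega}$-formulas on finite tuples, because automorphisms do. So $j[\A]$ is a proper $\preceq_{\omega_1\omega}$-substructure of $\A$ isomorphic to $\A$. Every countable model of $\sigma_\A$ is isomorphic to $j[\A]$, and therefore has a proper countable $\preceq_{\omega_1\omega}$-extension. Starting from $\A$, take such extensions at successor steps and unions at limit steps, for $\omega_1$ steps. By Fact~\ref{fact:Scott}(ii), every stage satisfies $\sigma_\A$, and so does the final union, which has size $\aleph_1$.
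\end{proof}

\begin{theorem}\label{thm:down}
Let $T$ be a complete $\eso$-theory in a finite signature. Then
\[
I(T,\aleph_0)\leq I(T^*,\aleph_1).
\]
In particular, if $T^*$ is uncountably categorical, then $T$ is categorical in every infinite cardinal.
\end{theorem}
\begin{proof}
For each countable $\A\models T$, Lemmas~\ref{lem:compression} and~\ref{lem:chain} give an elementary extension $\A^+\models\sigma_\A$ of size $\aleph_1$. If $\A^+\cong\B^+$, then $\B^+\models\sigma_\A$. As $\B\preceq_{\omega_1\omega}\B^+$ by construction, it follows that $\B\models\sigma_\A$, so $\A\cong\B$. This proves the inequality.

If $T^*$ is uncountably categorical, the inequality gives $I(T,\aleph_0)\leq1$. For uncountable $\kappa$ we have $I(T,\kappa)\leq I(T^*,\kappa)=1$. Finally, $T$ has a model in every infinite cardinal.
\end{proof}

\begin{example}
The signature has to be finite. Let $T$ say that the constants $c_n$, $n<\omega$, are distinct. An $\eso$-sentence mentions only finitely many of them, and an infinite set with finitely many distinct constants is determined by its size. By Löwenheim--Skolem, $T$ is therefore complete as an $\eso$-theory. It is uncountably categorical but not $\aleph_0$-categorical.
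\end{example}

\subsection{Upwards Categoricity Transfer}

In this subsection $T^*$ is $\omega$-stable. As usual, we take the signature to be countable.\footnote{Nothing depends on this. An $\omega$-stable theory has only countably many formulas up to equivalence, so it is a definitional expansion of a countable reduct.} We work in a monster model $\M$ of $T^*$ and write $\ind$ for forking independence, which is invariant under automorphisms of $\M$. The theory is \emph{1-based} if any $A,B\subseteq\M^{\mathrm{eq}}$ are independent over $\acleq(A)\cap\acleq(B)$. We use the following textbook facts \cite[Chapters~6 and~8]{TZ}.

\begin{fact}\label{fact:forking}\quad
\begin{enumerate}
\item\label{f:morley} Every type over a set $C$ has realizations $a_n$, $n<\omega$, with $a_m\ind_C a_n$ for all $m\neq n$. (Take a Morley sequence.)
\item\label{f:base} For every $p\in S_1(B)$ there is a finite $C\subseteq B$ such that each realization $a$ of $p\res C$ with $a\ind_C B$ realizes $p$. (Take the parameters of a formula in $p$ of least Morley rank and degree.)
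\item\label{f:acl} If $a\ind_C b$, then $\acleq(Ca)\cap\acleq(Cb)=\acleq(C)$.
\item\label{f:over} Independence over $\acleq(C)$ is equivalent to independence over $C$.
\end{enumerate}
\end{fact}

The sentence in the next proof is a variant of one in \cite[Section~7.2.2]{HPQ}. We do not ask that the $a_u$ be distinct, so algebraic types need no separate treatment.

\begin{lemma}\label{lem:family}
Let $T$ be a complete $\eso$-theory such that $T^*$ is $\omega$-stable and $\aleph_0$-categorical. Let $\A\preceq\M$ be a model of $T$, let $C\subseteq\A$ be finite and let $q\in S_1(C)$. Then $\A$ contains realizations $a_u$ of $q$, indexed by $u\in\A$, with $a_u\ind_C a_v$ for all $u\neq v$.
\end{lemma}
\begin{proof}
Let $\vec c$ list $C$ and let $a\in\M$ realize $q$. By the Ryll-Nardzewski theorem, every automorphism-invariant subset of $\M^n$ is definable without parameters. So there is a formula $\chi(\vec z)$ isolating $\tp(\vec c)$, and a formula $\theta(x,y,\vec z)$ saying that $x\vec z$ and $y\vec z$ both realize $\tp(a\vec c)$ and that $x\ind_{\vec z}y$. Let $\Psi$ be the $\eso$-sentence
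\[
\exists F\,\forall\vec z\,\forall u\,\forall v\,\big(\chi(\vec z)\land u\neq v\to\theta(F(\vec z,u),F(\vec z,v),\vec z)\big).
\]

Let $\A_0$ be a model of $T^*$ with domain $\omega$. It is saturated, by $\aleph_0$-categoricity. For each $\vec d$ in $\A_0$ satisfying $\chi$, the set $\{\theta(x_m,x_n,\vec d)\mid m,n<\omega,\ m\neq n\}$ is consistent by Fact~\ref{fact:forking}\ref{f:morley}. Realize a completion of it in $\A_0$, one variable at a time, and let $F(\vec d,n)$ be the value of $x_n$. This shows that $\A_0\models\Psi$.

By Lemma~\ref{lem:consistent}, $\A\models\Psi$. Take a witness $F$ in $\A$ and put $a_u=F(\vec c,u)$.
\end{proof}

\begin{theorem}\label{thm:up}
Let $T$ be a complete $\eso$-theory such that $T^*$ is $\omega$-stable, $\aleph_0$-categorical and 1-based. Then every uncountable model of $T$ is saturated. In particular, $T$ is uncountably categorical.
\end{theorem}
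\begin{proof}
Let $\A\preceq\M$ be an uncountable model of $T$, let $B\subseteq\A$ with $|B|<|\A|$, and let $p\in S_1(B)$. Choose a finite $C\subseteq B$ as in Fact~\ref{fact:forking}\ref{f:base}, and apply Lemma~\ref{lem:family} to $p\res C$ to obtain $(a_u)_{u\in\A}$. By Fact~\ref{fact:forking}\ref{f:acl}, the sets
\[
\acleq(Ca_u)\setminus\acleq(C),\qquad u\in\A,
\]
are pairwise disjoint. Since $|\acleq(B)|\leq|B|+\aleph_0<|\A|$, there is an index $u$ whose set does not meet $\acleq(B)$. For this $u$,
\[
\acleq(Ca_u)\cap\acleq(B)=\acleq(C).
\]
Now 1-basedness and Fact~\ref{fact:forking}\ref{f:over} give $a_u\ind_C B$. By the choice of $C$, the element $a_u\in\A$ realizes $p$. Hence $\A$ is saturated.

The theory $T$ has a model in each uncountable cardinal, and elementarily equivalent saturated structures of the same size are isomorphic.
\end{proof}

\begin{remark}
By the work of Cherlin, Harrington and Lachlan \cite{CHL}, every $\omega$-stable $\aleph_0$-categorical theory is 1-based (see \cite[Chapter~2]{Pillay}). So the third hypothesis is redundant. The proof above does not use this deep result.
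\end{remark}

\section{Abstract Elementary Team Categories}\label{sec:aetc}

We turn to the accessibility theorem of \cite[Section~4.4]{HPQ}. Like the original, our proof adapts the usual argument for abstract elementary classes \cite{Lieberman,BR}. We organize it around one factorization lemma, and we index the directed system by ranges of morphisms. This also removes a step of the original that asks for a morphism with a prescribed range, which is more than the Löwenheim--Skolem axiom provides.

The \emph{basic relations} of a $\tau$-structure $\A$ are $\emptyset$, the powers $\A^n$, the diagonal and the interpretations of the symbols of $\tau$, with functions read as graphs and constants as singletons. A family of relations is \emph{closed} if it contains the basic relations and is closed under intersections, Cartesian products and the projections $X\mapsto\{(a_{i_0},\dots,a_{i_{m-1}})\mid\vec a\in X\}$.

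A \emph{partial team isomorphism} is an arity-preserving bijection between closed families that matches corresponding basic relations, commutes with products and projections, and preserves and reflects both inclusion and being a singleton. A \emph{general structure} is a structure $\A$ together with a closed family $\rel(\A)$ containing all singletons.

\begin{definition}\label{def:aetc}
Let $\K$ be a category of general $\tau$-structures. Suppose that each morphism $\A\to\B$ is a partial team isomorphism with domain $\rel(\A)$ and range contained in $\rel(\B)$, and that morphisms compose as functions. We call $\K$ an \emph{abstract elementary team category} if the following hold for some infinite cardinal $\lambda$.
\begin{enumerate}[label=(A\arabic*)]
\item\label{a:iso} If $\A\in\K$ and $\pi$ is an isomorphism from $\A$ onto a $\tau$-structure, then the transported general structure is in $\K$, and $X\mapsto\pi[X]$ is a morphism.
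\item\label{a:inv} A morphism $\A\to\B$ with range $\rel(\B)$ is invertible in $\K$.
\item\label{a:coh} If $f\colon\A\to\Cc$ and $g\colon\B\to\Cc$ are morphisms and $h$ is a partial team isomorphism with $f=g\circ h$, then $h$ is a morphism $\A\to\B$.
\item\label{a:lim} Every directed system has a colimit $\B$, and the ranges of the colimit morphisms cover $\rel(\B)$.
\item\label{a:ls} Call $\B\in\K$ \emph{small} if $|\rel(\B)|\leq\lambda$. For $\A\in\K$, every subset of $\rel(\A)$ of size $\leq\lambda$ is contained in the range of a morphism from a small object into $\A$.
\end{enumerate}
\end{definition}

Axioms \ref{a:lim} and \ref{a:ls} are immediate weakenings of the direct limit and Löwenheim--Skolem axioms of \cite{HPQ}, so all the categories considered there are included.

Recall that an object $\A$ is \emph{$\kappa$-presentable} if $\mathrm{Hom}(\A,-)$ preserves $\kappa$-directed colimits. A category is \emph{$\kappa$-accessible} if it has $\kappa$-directed colimits and a set of $\kappa$-presentable objects from which every object is obtained as such a colimit.

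\begin{lemma}\label{lem:factor}
If $f\colon\A\to\Cc$ and $g\colon\B\to\Cc$ are morphisms with $\ran(f)\subseteq\ran(g)$, then $g^{-1}\circ f$ is a morphism $\A\to\B$.
\end{lemma}
\begin{proof}
The map $g$ is an order isomorphism between families closed under intersections, so it commutes with intersections. It respects the other operations by definition. Hence $g^{-1}[\ran(f)]$ is closed, and $g^{-1}\circ f$ is a partial team isomorphism. Apply \ref{a:coh}.
\end{proof}

\begin{theorem}
Every abstract elementary team category is $\lambda^+$-accessible, where $\lambda$ is as in Definition~\ref{def:aetc}.
\end{theorem}
\begin{proof}
The required colimits exist by \ref{a:lim}. A small object has at most $\lambda$ elements, so by \ref{a:iso} and \ref{a:inv} there is a set of representatives for the small objects up to isomorphism.

Small objects are $\lambda^+$-presentable. Indeed, let $(g_i\colon\B_i\to\B)_{i\in I}$ be a $\lambda^+$-directed colimit, and let $f\colon\A\to\B$ be a morphism with $\A$ small. By \ref{a:lim} and directedness, $\ran(f)$ is contained in some $\ran(g_i)$, so $f$ factors through $g_i$ by Lemma~\ref{lem:factor}. Two factorizations agree at any common later stage $k$, because $g_k$ is injective.

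Now let $\A$ be any object. Let $I$ be the set of ranges of morphisms from small objects into $\A$, ordered by inclusion. By \ref{a:ls}, $I$ is $\lambda^+$-directed and covers $\rel(\A)$. For each $i\in I$ choose a morphism $f_i\colon\A_i\to\A$ with $\A_i$ small and with range $i$. By Lemma~\ref{lem:factor}, the maps $f_j^{-1}\circ f_i$, for $i\subseteq j$, form a directed system in $\K$. The $f_i$ induce a morphism from its colimit to $\A$. This morphism has range $\rel(\A)$, so it is an isomorphism by \ref{a:inv}.
\end{proof}

\section{Addendum -- Lindström's Theorem for $\fot$}\label{sec:lind}

The authors of \cite[Section~6]{HPQ} suggest that their maximality theorem for $\fot$ should also follow from classical results by a translation. We carry out such a translation. Once the team is named by a predicate, the arguments of Lindström \cite{Lindstrom} and Sgro \cite{Sgro} apply, and the two parts of the theorem share most of their proof.

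A \emph{team} of $\A$ with domain $D$ is a set $X$ of assignments $D\to\A$. For a tuple $\vec x$ from $D$, we write $X[\vec x]=\{s(\vec x)\mid s\in X\}$. Team ultraproducts are defined coordinatewise, so that $(\prod_iX_i/\mathcal U)[\vec x]$ is the ultraproduct of the relations $X_i[\vec x]$. All we need to know about $\fot$ is the following.

\begin{fact}[Kontinen--Yang \cite{KY}]\label{fact:KY}
Let $R$ be a new relation symbol of arity $|\vec x|$. For each first-order $\tau\cup\{R\}$-sentence $\gamma$ there is a $\tau$-formula $\gamma'(\vec x)$ of $\fot$ such that
\[
\A\models_X\gamma'\iff(\A,X[\vec x])\models\gamma
\]
for all nonempty teams $X$ whose domain contains $\vec x$. Conversely, each formula of $\fot$ in the variables $\vec x$ is equivalent to some $\gamma'$ on these teams.
\end{fact}

An \emph{abstract team logic} consists of formulas $\phi$, each with a signature and a set $\Fv(\phi)$ of free variables, and a satisfaction relation $\A\models_X\phi$ for $\Fv(\phi)\subseteq\dom(X)$. Satisfaction is invariant under isomorphisms and depends only on the reduct of $\A$ to the signature of $\phi$. Satisfiability and equivalence refer to nonempty teams whose domains contain the free variables concerned.

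\begin{definition}\label{def:logic}
An abstract team logic $L$
\begin{enumerate}
\item has \emph{weak negation} if for each $\phi$ there is a formula $\cneg\phi$, with the same signature and free variables, that holds in a nonempty team exactly when $\phi$ fails;
\item is \emph{compact} if every finitely satisfiable set of formulas is satisfiable;
\item has a \emph{strong Łoś theorem} if a formula holds in an ultraproduct of teams exactly when it holds in almost all factors;
\item\label{l:fin} is \emph{team-finitary} if for each $\phi$ there is a finite $D\supseteq\Fv(\phi)$ such that $\phi$ has the same truth value in $X$ and in $X\res D$ whenever $D\subseteq\dom(X)$;
\item\label{l:lim} is \emph{closed under direct limits} if the following holds for nonempty teams $X_n$ with a common finite domain listed by $\vec x$: whenever $(\A_n,X_n[\vec x])_{n<\omega}$ is an elementary chain and $\A_n\models_{X_n}\phi$ for all $n$, we have $\bigcup_n\A_n\models_{\bigcup_nX_n}\phi$.
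\end{enumerate}
\end{definition}

The logic $\fot$ has all five properties. Compactness follows from the strong Łoś theorem by the usual ultraproduct argument, and the other four follow from their first-order counterparts by Fact~\ref{fact:KY}.

\begin{remark}
Items \ref{l:fin} and \ref{l:lim} are the conditions that the proof in \cite{HPQ} uses, but they differ from the definitions printed there. We claim the theorem only for the versions above. The printed form of \ref{l:fin} asks only that some team with domain $D$ satisfy $\phi$, which does not allow one to restrict a given team to $D$.

The printed form of \ref{l:lim} asks that a formula preserved and reflected by a directed system of team embeddings (partial team isomorphisms defined on all relations) be preserved and reflected by the limit maps. This fails for $\fot$, and hence for all its extensions. To see this, start from the two-element Boolean algebra and put $\A_{n+1}=\A_n\times\A_n$. Send each relation $X$ on $\A_n$ to the set of tuples of pairs whose two coordinate tuples both lie in $X$. These maps are team embeddings. Every $\A_n$ has an atom, but the limit is atomless.
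\end{remark}

\begin{theorem}
Let $L$ be a team-finitary abstract team logic extending $\fot$. Suppose that either
\begin{enumerate}
\item $L$ has weak negation, is compact and is closed under direct limits, or
\item $L$ has a strong Łoś theorem.
\end{enumerate}
Then every formula of $L$ is equivalent to a formula of $\fot$.
\end{theorem}
\begin{proof}
Fix a $\tau$-formula $\phi$ of $L$. Take $D$ as in Definition~\ref{def:logic}\ref{l:fin}, nonempty without loss of generality, and let $\vec x$ list it. Consider the $\tau\cup\{R\}$-structures $(\A,X[\vec x])$ with $\emptyset\neq X\subseteq\A^D$. Let $K_1$ be the class of those with $\A\models_X\phi$, and $K_0$ the class of the rest. Both are closed under isomorphism, and both have the following property.
\begin{quote}
$(*)$ Let $\Gamma$ be a first-order theory in a signature containing $\tau\cup\{R\}$. If each finite subset of $\Gamma$ has a model whose reduct is in $K_i$, then so does $\Gamma$.
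\end{quote}
In case (i), apply compactness to the formulas $\gamma'$ for $\gamma\in\Gamma$, the formulas $x=x$ for $x\in D$, and $\phi$ or $\cneg\phi$ as appropriate. Then restrict the resulting team to $D$. In case (ii), each $K_i$ is closed under ultraproducts, so the ultraproduct proof of compactness gives $(*)$.

Next we show that no $\B_0\in K_0$ is elementarily equivalent to any $\B_1\in K_1$. In case (ii), this follows from the Keisler--Shelah theorem, which says that elementarily equivalent structures have isomorphic ultrapowers. In case (i), suppose that $\B_0\equiv\B_1$. If $\Cc\equiv\B_0$, then each finite part of the elementary diagram of $\Cc$ holds in an expansion of $\B_0$ and in an expansion of $\B_1$. By $(*)$, $\Cc$ has an elementary extension in $K_0$ and one in $K_1$. We can thus build an elementary chain of length $\omega$ that alternates between the two classes. By closure under direct limits, applied to its even and to its odd terms, its union lies in both classes. This is a contradiction.

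Finally, let $\Gamma$ be the set of first-order sentences true throughout $K_1$. Suppose that some $\B_0\in K_0$ satisfies $\Gamma$. Then each sentence true in $\B_0$ holds in a member of $K_1$, since otherwise its negation would be in $\Gamma$. By $(*)$, some member of $K_1$ is elementarily equivalent to $\B_0$, which we have excluded. So $\Gamma$ has no model in $K_0$, and by $(*)$ neither does the conjunction $\gamma$ of some finite subset of $\Gamma$. Thus $\gamma$ is true throughout $K_1$ and false throughout $K_0$, and $\phi$ is equivalent to $\gamma'\land\bigwedge_{x\in D}x=x$.
\end{proof}

\end{document}
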